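# A pigeonhole proof of the Garaev–Rudnick–Shparlinski bounds for sparse exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garaev, Rudnick and Shparlinski bounded the average of $\sum_x e_p(a_1h_1^x+a_2h_2^x)$ over $h_1,h_2$ in an interval. We prove both of their bounds for this average in under a page, using the pigeonhole principle once and Weil's bound once. The proof works for arbitrary sets and removes one term from their estimate. A separate elementary argument proves their bound for the average of the absolute values, with better exponents and without the Cochrane–Pinner theorem.

## 1. Introduction

Let $p$ be a prime, let $N=p-1$, and let $\tau$ be the number of divisors of $N$. Put $e_p(z)=\exp(2\pi iz/p)$. We write $A\ll B$ for $|A|\le cB$ with $c$ absolute, and $A\lesssim B$ for $|A|\le Bp^{o(1)}$. The divisor bound gives $\tau\lesssim1$. The symbol $\mathbb E$ denotes an average.

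For $\mathbf a=(a_1,a_2)\in\mathbb F_p^2$ and a set $\mathcal H\subseteq\mathbb F_p^*$ with $H\ge1$ elements, put

$$S(h_1,h_2)=\sum_{x=1}^{N}e_p(a_1h_1^x+a_2h_2^x),$$

$$U=\sum_{h_1,h_2\in\mathcal H}S(h_1,h_2),\qquad V=\sum_{h_1,h_2=1}^{H}|S(h_1,h_2)|.$$

### Known results

When $\mathcal H$ is an interval, Garaev, Rudnick and Shparlinski [GRS, Theorems 1.1 and 1.2] proved

$$U\lesssim H^{7/4}p^{9/8}\qquad(\mathbf a\ne0),\tag{1}$$

$$U\lesssim H^{2/3}p^2+H^{3/2}p^{5/4}\qquad(a_1a_2\ne0).\tag{2}$$

We take this pair of bounds as the main theorem of [GRS].

Both rest on estimates for double sums, studied earlier by Friedlander and Shparlinski [FS] and by Garaev [G]. The proof of (2) adapts the method of [G]. The bound (1) is deduced from the following estimate of Garaev and Karatsuba [GK], valid for $a\neq0$ and arbitrary sets $\mathcal X\subseteq\mathbb Z/N\mathbb Z$ and $\mathcal H\subseteq\mathbb F_p^*$:

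$$\sum_{x\in\mathcal X}\Big|\sum_{h\in\mathcal H}e_p(ah^x)\Big|\lesssim|\mathcal X|^{1/2}H^{3/4}p^{5/8}.\tag{3}$$

In fact (3) also implies (2), even without its first term. By (3), the $j$-th largest inner sum is $\lesssim j^{-1/2}H^{3/4}p^{5/8}$; now square, sum over $j$, and apply Cauchy–Schwarz to $U$. The proof of (3) in [GK] is therefore the simplest earlier route to (1) and (2) that I know.

The third upper bound in [GRS], Theorem 1.3, can be written as follows. For a fixed integer $n\ge1$ and $a_1a_2\ne0$,

$$V\lesssim\max(H,p^{1/n})^2\,p^{1-\min(3/92,\;3/(13n))}.\tag{4}$$

Its proof quotes the binomial sum bound of Cochrane and Pinner [CP], which builds on [BCPP].

### What is new

**Theorem 1.** *For every set $\mathcal H\subseteq\mathbb F_p^*$ with $H$ elements,*

$$|U|\le3\tau^{1/2}H^{7/4}p^{9/8}\quad(\mathbf a\ne0),\qquad\quad|U|\le9\tau H^{3/2}p^{5/4}\quad(a_1a_2\ne0).$$

This contains (1) and (2). The exponents already follow from (3), so the contribution is the proof.

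The arguments in [GK] and [GRS] write $h=g^y$ and average over factorisations $y\equiv uv$ with $v$ small and invertible. To make this work they must:

- split the sum according to $\gcd(y,N)$;
- produce enough small invertible $v$, by a sieve or by Chebyshev's theorem;
- in [GK], treat large values of $\gcd(y,N)$ separately;
- in [GRS], prove a further counting lemma, by completion and a second use of Weil's bound, and distinguish two ranges of $H$.

Our proof has none of these steps, and no average over factorisations. We sort the elements $h$ by a small $q$ for which $h^q$ is a small power of $g$. The shift $x\mapsto x+qy$ then makes Weil's bound applicable, whether or not $q$ is invertible modulo $N$.

**Theorem 2.** *Fix an integer $n\ge1$. If $a_1a_2\ne0$ and $1\le H<p$, then*

$$V\lesssim\max(H,p^{1/n})^2\,p^{1-\theta},\qquad\theta=\min\Big(\frac1{24},\frac2{7n}\Big).$$

This improves (4), since $1/24>3/92$ and $2/7>3/13$. Its proof, in Section 3, is independent of Theorem 1 and quotes nothing beyond the divisor bound.

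The remaining results of [GRS] concern common zeros of the polynomials $(y+1)^r-y^r-1$. That is a separate topic, which we do not treat.

## 2. Proof of Theorem 1

We use Weil's bound [LN, Theorem 5.38]: if $F\in\mathbb F_p[z]$ has degree $m$ with $1\le m<p$, then $|\sum_{z\in\mathbb F_p}e_p(F(z))|\le(m-1)\sqrt p$. The sum over $\mathbb F_p^*$ therefore has modulus at most $m\sqrt p$.

Give functions on $\mathbb Z/N\mathbb Z$ the inner product $\langle f,f'\rangle=\mathbb E_xf(x)\overline{f'(x)}$. Fix $a\in\mathbb F_p^*$ and consider the unit vectors $f_h(x)=e_p(ah^x)$. Let $g$ be a primitive root and let $Q=\lceil H^{1/2}p^{1/4}\rceil$.

**Step 1: partition $\mathcal H$.** Let $h\in\mathcal H$. Of the $Q+1$ powers $1,h,\dots,h^Q$, two have discrete logarithms in $[0,N)$ that differ by less than $N/Q$. Dividing one by the other gives integers $q,r$ with

$$h^q=g^r,\qquad0<|q|\le Q,\qquad0\le r<N/Q.$$

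Choose one such $q$ for each $h$. This partitions $\mathcal H$ into classes $\mathcal H_q$, of sizes $H_q$.

**Step 2: each class is almost orthogonal.** Let $h,k\in\mathcal H_q$, with $h^q=g^r$ and $k^q=g^s$ as above. Replace $x$ by $x+qy$, average over $y$ modulo $N$, and put $z=g^y$. This gives

$$\langle f_h,f_k\rangle=\mathbb E_x\,\mathbb E_{z\in\mathbb F_p^*}\,e_p\big(ah^xz^r-ak^xz^s\big).$$

If $r\ne s$, then for every $x$ the phase is a nonconstant polynomial in $z$ of degree less than $N/Q$. Weil's bound gives $|\langle f_h,f_k\rangle|\le\sqrt p/Q$.

If $r=s$, then $k^q=h^q$. For each $h$ this holds for at most $\gcd(q,N)$ elements $k$. Hence

$$\Big\|\sum_{h\in\mathcal H_q}f_h\Big\|^2\le\gcd(q,N)\,H_q+\frac{\sqrt p}{Q}\,H_q^2.$$

**Step 3: add the classes.** We have $\sum_qH_q=H$ and

$$\sum_{0<|q|\le Q}\gcd(q,N)\le\sum_{d\mid N}d\cdot\frac{2Q}{d}=2\tau Q.$$

By the triangle inequality and Cauchy–Schwarz,

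$$\begin{aligned}\Big\|\sum_{h\in\mathcal H}f_h\Big\|&\le\sum_q\sqrt{\gcd(q,N)H_q}+\frac{p^{1/4}}{\sqrt Q}\sum_qH_q\\&\le\sqrt{2\tau QH}+\frac{p^{1/4}H}{\sqrt Q}\;\le\;3\tau^{1/2}H^{3/4}p^{1/8}.\end{aligned}\tag{5}$$

Finally, put $\Sigma_i(x)=\sum_{h\in\mathcal H}e_p(a_ih^x)$. Then

$$|U|=\Big|\sum_{x=1}^N\Sigma_1(x)\Sigma_2(x)\Big|\le p\,\|\Sigma_1\|\,\|\Sigma_2\|.$$

If $\mathbf a\ne0$, apply (5) to a factor with $a_i\ne0$ and bound the other factor by $H$. If $a_1a_2\ne0$, apply (5) to both factors. ∎

*Credit.* Step 3 follows the way the pieces are recombined in [GK]. Shrinking the exponents of a single sparse polynomial by pigeonholing is a known device; see [CFKLLS] and [BCPP]. Here it is applied to each $h$ separately, in order to partition the set.

## 3. Proof of Theorem 2

We prove a pointwise bound and then average it.

**Proposition 3.** *Let $a_1a_2\ne0$. Suppose that $h_1$, $h_2$ and $h_1/h_2$ all have multiplicative order greater than $\sqrt p$. Let $d$ be the index of $\langle h_1,h_2\rangle$ in $\mathbb F_p^*$. Then*

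$$S(h_1,h_2)\ll p\,(d^7/p)^{1/24}=d^{7/24}p^{23/24}.$$

For such pairs, [CP, Theorem 1.3] gives $O(d^{13/46}p^{89/92})$. I know of no earlier source for the exponent $23/24$.

The plan is that of [BCPP] and [CP]: shrink the exponents, apply Stepanov's method, and pass to a fourth moment. The form of Stepanov's method, including the treatment of several fibres at once, is modelled on Heath-Brown and Konyagin [HK]. As in Section 2, the argument stays short because no coprimality is required of the new exponents.

### 3.1. A counting lemma

We need the following form of a classical fact about sparse polynomials.

$(*)$ *If a nonzero Laurent polynomial over $\mathbb F_p$ has $t$ terms, then its order $\mu$ at any point of $\overline{\mathbb F}_p^{\,*}$ is congruent modulo $p$ to one of $0,\dots,t-1$.*

This is clear if $p\mid\mu$, and in particular if $t=1$. Otherwise, divide by one of the monomials and differentiate. The result has order exactly $\mu-1$ and fewer terms, so induction applies.

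**Lemma 4.** *Let $G\le\mathbb F_p^*$ have order $T$. Let $k\ne l$ be nonzero integers with $|l|\le|k|$ and $\sqrt T/2\le|k|\le\sqrt T$. For $\alpha,\beta\in\mathbb F_p^*$ put*

$$X=\alpha z^k,\qquad Y=\beta z^l,\qquad f=(X-1)^l(Y-1)^{-k}.$$

*If $C\subseteq\mathbb F_p^*$ has $s\ge1$ elements, then the set*

$$Z=\{z\in G:\ X(z)\ne1,\ Y(z)\ne1,\ f(z)\in C\}$$

*satisfies $|Z|\ll T^{9/10}s^{3/5}$.*

*Proof.* Let $A=\lfloor(k^2/(64s))^{1/5}\rfloor$. If $A=0$, then $s\gg T$ and the claim is trivial. Otherwise let $B=\lceil3\sqrt{As}\,\rceil\le4\sqrt{As}$, so that

$$B^2>4As,\qquad A^2B\le|k|/2.\tag{6}$$

*Construction.* Let $W_m\subset\mathbb F_p[z,z^{-1}]$ be the span of the $X^iY^j$ with $0\le i,j<m$. These monomials need not be independent. However, $W_{2A}$ is a sum of four monomial multiples of $W_A$, so $\dim W_{2A}\le4\dim W_A$. Consider

$$\Psi=\sum_{0\le b,c<B}P_{bc}\,z^{bT}f^c,\qquad P_{bc}\in W_A.$$

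The operator $D=(X-1)(Y-1)\,z\,\frac{d}{dz}$ satisfies

$$D\big(Pz^{bT}f^c\big)=\Big[(X-1)(Y-1)(zP'+bTP)+ckl(Y-X)P\Big]z^{bT}f^c.$$

If $P\in W_m$, the bracket lies in $W_{m+1}$. So for $0\le j<A$ we have $D^j\Psi=\sum_{b,c}P_{bcj}z^{bT}f^c$, where $P_{bcj}\in W_{2A}$ depends linearly on $P_{bc}$. Impose the conditions

$$\sum_{b,c}w^cP_{bcj}=0\qquad(0\le j<A,\ w\in C).$$

These are at most $4As\dim W_A$ homogeneous linear equations in $B^2\dim W_A$ unknowns. By (6) there is a solution with the $P_{bc}$ not all zero. Then $D^j\Psi$ vanishes on $Z$ for all $j<A$. Since $A<p$ and $(X-1)(Y-1)z$ has no zero in $Z$, the function $\Psi$ vanishes to order at least $A$ at each point of $Z$.

*The function $\Psi$ is not zero.* Write $\Psi=\sum_cR_cf^c$ with $R_c=\sum_bP_{bc}z^{bT}$. Any two exponents of $z$ occurring in $W_A$ differ by less than $2A|k|\le k^2\le T$. So terms with different $b$ cannot cancel, and some $R_c$ is nonzero. Each $R_c$ has at most $A^2B\le|k|/2$ terms.

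Next we find a point $z_0\in\overline{\mathbb F}_p^{\,*}$ at which $f$ has order $m$ with $|k|/2\le|m|\le2|k|$. The zeros of $X-1$ and of $Y-1$ are simple. They form cosets of the $|k|$-th and the $|l|$-th roots of unity respectively.

- If some zero of $Y-1$ is not a zero of $X-1$, take it as $z_0$. Then $m=-k$.
- Otherwise $l\mid k$, so $l=-k$ or $|l|\le|k|/2$. Take any zero of $Y-1$. Then $m=l-k$.

By $(*)$, each nonzero term $R_cf^c$ has order at $z_0$ congruent modulo $p$ to $cm+\rho_c$, with $0\le\rho_c<|m|$. These integers are distinct, and any two differ by less than $B|m|\le k^2<p$. The nonzero terms therefore have distinct orders at $z_0$, and $\Psi\ne0$.

*Counting zeros.* The product $(X-1)^{B|l|}(Y-1)^{B|k|}\Psi$ is a nonzero Laurent polynomial whose exponents are $O(BT)$. Hence $A|Z|\ll BT$. Since $A\gg(T/s)^{1/5}$, we obtain

$$|Z|\ll T\sqrt{s/A}\ll T^{9/10}s^{3/5}.\qquad∎$$

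### 3.2. Proof of Proposition 3

Regard $\mathbb F_p^2$ as a ring with coordinatewise operations. The groups

$$G=\langle h_1,h_2\rangle,\qquad\Gamma=\{(h_1^x,h_2^x):x\in\mathbb Z\}$$

both have order $T=N/d$, the least common multiple of the orders of $h_1$ and $h_2$. Let $\gamma$ generate $G$.

*Small exponents.* The group $\Gamma$ has index $T$ in $G^2$, and there are more than $T$ integer pairs in $[0,\sqrt T]^2$. By pigeonholing, $(\gamma^k,\gamma^l)\in\Gamma$ for some $(k,l)\ne(0,0)$ with $|k|,|l|\le\sqrt T$. Interchanging the coordinates if necessary, and doubling $(k,l)$ repeatedly, we may assume that $|l|\le|k|$ and $\sqrt T/2\le|k|\le\sqrt T$.

Write $(\gamma^k,\gamma^l)=(h_1^q,h_2^q)$ and $h_i=\gamma^{t_i}$. Then $h_1^l=\gamma^{qt_1t_2}=h_2^k$. So the homomorphism $w\mapsto w_1^lw_2^{-k}$ is trivial on $\Gamma$. The same identity and the hypothesis on the orders show that $k$, $l$ and $k-l$ are nonzero.

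*Fibres.* For $u\in\Gamma$ with $u_1,u_2\ne1$, put $\phi(u)=(u_1-1)^l(u_2-1)^{-k}$. Let $\nu_1\ge\nu_2\ge\cdots$ be the sizes of the nonempty fibres of $\phi$. The map

$$\Gamma\times G\to\Gamma,\qquad((\alpha,\beta),z)\mapsto(\alpha z^k,\beta z^l)$$

takes each value exactly $T$ times. Apply Lemma 4 with $C$ the set of the $s$ most frequent values of $\phi$, and average over $(\alpha,\beta)\in\Gamma$. This gives $s\nu_s\ll T^{9/10}s^{3/5}$. Trivially also $s\nu_s\le T$. Hence

$$\sum_s\nu_s^2\ll\sum_{s\le T^{1/6}}T^{9/5}s^{-4/5}+\sum_{s>T^{1/6}}T^2s^{-2}\ll T^{11/6}.$$

*Additive energy.* Let $r(w)$ be the number of representations of $w\in\mathbb F_p^2$ as a difference of two elements of $\Gamma$. Then $E=\sum_wr(w)^2$ is the number of solutions of

$$(u-1)v=(u'-1)v',\qquad u,u',v,v'\in\Gamma.$$

By the hypothesis on the orders, at most $2\sqrt T$ elements $u\in\Gamma$ have a coordinate equal to $1$. Since $(u,v,v')$ determines $u'$, they contribute at most $2T^{5/2}$ solutions. In every other solution $u-1$ and $u'-1$ are invertible, $\phi(u)=\phi(u')$, and $(u,u',v)$ determines $v'$. Thus

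$$E\le2T^{5/2}+T\sum_s\nu_s^2\ll T^{17/6}.$$

*The exponential sum.* The last step is a standard moment inequality. For $w\in\mathbb F_p^2$ let $\sigma(w)=\mathbb E_{u\in\Gamma}\,e_p(w_1u_1+w_2u_2)$, so that $S(h_1,h_2)=N\sigma(\mathbf a)$. Since $\sigma(\mathbf av)=\sigma(\mathbf a)$ for $v\in\Gamma$,

$$|\sigma(\mathbf a)|^2=\mathbb E_{v\in\Gamma}|\sigma(\mathbf av)|^2=T^{-2}\sum_wr(w)\,\sigma(\mathbf aw).$$

We have $\sum_wr(w)=T^2$. As $\mathbf a$ is invertible, orthogonality gives $\sum_w|\sigma(\mathbf aw)|^4=p^2E/T^4$. Two applications of Cauchy–Schwarz now yield

$$|\sigma(\mathbf a)|^4\le T^{-2}\sum_wr(w)\,|\sigma(\mathbf aw)|^2\le\frac{pE}{T^4}\ll pT^{-7/6}\ll(d^7/p)^{1/6}.\qquad∎$$

### 3.3. Averaging

Put $L=\max(H,p^{1/n})$. Suppose that a coset of the subgroup of index $d$ in $\mathbb F_p^*$ contains $I$ of the integers $1,\dots,H$. We bound $I$ by the product argument used in [GRS, Section 3.2].

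A product of $n$ of these integers is at most $H^n$ and lies in one of $N/d$ residue classes modulo $p$. So it takes at most $(N/d)(H^n/p+1)\le2L^n/d$ values. By the divisor bound, each value arises at most $p^{o(1)}$ times. Hence

$$I\lesssim Ld^{-1/n}.\tag{7}$$

If a pair $(h_1,h_2)$ fails the hypothesis of Proposition 3, then one of $h_1$, $h_2$, $h_1/h_2$ lies in a subgroup of index at least $N/\sqrt p$. There are at most $\tau$ such subgroups. Fixing one variable and applying (7) to the other shows that there are $\lesssim L^2p^{-1/(2n)}$ such pairs. Since $\theta<1/(2n)$, they contribute $\lesssim L^2p^{1-\theta}$ to $V$.

Group the remaining pairs by the index $d$ of $\langle h_1,h_2\rangle$. By (7), there are $\lesssim L^2d^{-2/n}$ pairs of index $d$. Since $\theta\le1/24$, Proposition 3 and the trivial bound give

$$|S(h_1,h_2)|\ll p\min\big(1,(d^7/p)^{1/24}\big)\le p\,(d^7/p)^\theta.$$

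Finally $7\theta\le2/n$, so these pairs contribute

$$\lesssim L^2p^{1-\theta}\sum_{d\mid N}d^{\,7\theta-2/n}\le\tau L^2p^{1-\theta}.$$

This proves Theorem 2. ∎

## References

[BCPP] J. Bourgain, T. Cochrane, J. Paulhus and C. Pinner, *Decimations of ℓ-sequences and permutations of even residues mod p*, SIAM J. Discrete Math. 23 (2009), 842–857.

[CFKLLS] R. Canetti, J. Friedlander, S. Konyagin, M. Larsen, D. Lieman and I. Shparlinski, *On the statistical properties of Diffie–Hellman distributions*, Israel J. Math. 120 (2000), 23–46.

[CP] T. Cochrane and C. Pinner, *Explicit bounds on monomial and binomial exponential sums*, Q. J. Math. 62 (2011), 323–349.

[FS] J. B. Friedlander and I. E. Shparlinski, *Double exponential sums over thin sets*, Proc. Amer. Math. Soc. 129 (2001), 1617–1621.

[G] M. Z. Garaev, *Double exponential sums related to Diffie–Hellman distributions*, Int. Math. Res. Not. 2005, no. 17, 1005–1014.

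[GK] M. Z. Garaev and A. A. Karatsuba, *New estimates of double trigonometric sums with exponential functions*, Arch. Math. 87 (2006), 33–40; arXiv:math/0504026.

[GRS] M. Z. Garaev, Z. Rudnick and I. E. Shparlinski, *On a family of sparse exponential sums*, Math. Nachr. 297 (2024), 4214–4231; arXiv:2309.11887. Numbering refers to the arXiv version.

[HK] D. R. Heath-Brown and S. Konyagin, *New bounds for Gauss sums derived from kth powers, and for Heilbronn's exponential sum*, Q. J. Math. 51 (2000), 221–235.

[LN] R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
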